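\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ve}{\varepsilon}
\newcommand{\oW}{\overline W}

\begin{document}
\title{\bf Flattening of convex hypersurfaces by inverse mean curvature.\\ Anomalous rates and asymptotic profiles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A convex hypersurface of $\RR^{n+1}$, $n\ge2$, that is asymptotic to a cone becomes flat at a finite time $T$ under inverse mean curvature flow. Daskalopoulos and Huisken proved this for round cones, without a rate or a profile. We find both, for every smooth strictly convex cone and for data with a power expansion at infinity. No symmetry is assumed.

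After an anisotropic rescaling the hypersurface converges, uniformly in relative error, to a radial self-similar solution of $u_t\Delta u=-1$. For data that approach the cone fast enough, the distance to the limit hyperplane is asymptotic to a multiple of $(T-t)^{(1-1/k)^2}|\log(T-t)|^{-3/(2k)}$, where $k=\sqrt{2(n-1)}$. For such data the convergence to the hyperplane is smooth if and only if $n\le6$. Slower tails give a continuum of slower rates.
\end{abstract}

\section{Introduction}

This paper is concerned with the final stage of the evolution of entire convex graphs $M_t=\{x_{n+1}=u(x,t)\}$, $x\in\RR^n$, $n\ge2$, by inverse mean curvature flow (IMCF). The equation is
\begin{equation}\label{imcf}
Q[u]:=u_t+F(Du,D^2u)=0,\qquad F(p,X)=\frac{1+|p|^2}{\operatorname{tr}X-\langle Xp,p\rangle/(1+|p|^2)} .
\end{equation}
Daskalopoulos and Huisken \cite{DH} considered data with $\alpha_0|x|\le u_0\le\alpha_0|x|+\kappa$ and suitable bounds on the mean curvature $H$. They proved that the solution exists up to the time $T$ at which the cone becomes flat, and that it then converges in a H\"older $C^1$ norm to a horizontal hyperplane of some height $h\in[0,\kappa]$. Choi and Daskalopoulos \cite{CD} extended the existence theory to general noncompact convex data and expressed $T$ through the cone at infinity; see \cite{CH} for singular data. These theorems do not say how fast $M_t$ flattens, what its shape is near $T$, or what $h$ is. To our knowledge the rate and the shape were unknown even for radial data.

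We answer the three questions for data with a power expansion at infinity. The proof has two main ingredients:

(i) Near $T$ the slope is small and \eqref{imcf} reduces to $u_t\Delta u=-1$. In the variables $\log|x|$ and $|\log(T-t)|$, the rounded tip of $M_t$ is a front that moves into an unstable state, the cone.

(ii) The linearization at this front is a heat flow with drift on a cigar-like manifold. The position of the front is determined on the cylindrical end of that manifold. For the slowest front there is no spectral gap, and the power decay of the heat kernel produces a logarithmic factor in the rate.

Section \ref{s.prel} contains the assumptions, the rescaling and the profiles, and Section \ref{s.main} the statements. In Section \ref{s.inf} we propagate the expansion at spatial infinity. Section \ref{s.end} treats the cylindrical end, and Section \ref{s.proofs} completes the proofs. Two technical lemmas are proved in the appendices.

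The hyperboloid $u_0=(1+|x|^2)^{1/2}$ already shows all three regimes. For it we obtain
\[
u(0,t)\sim C_n\begin{cases}
(T-t)^{3/2-\sqrt2}\,|\log(T-t)|^{-3/(2\sqrt2)}&\text{if }n=2,\\
(T-t)^{1/4}\,|\log(T-t)|^{-1/4}&\text{if }n=3,\\
(T-t)^{(n-2)/(2n-2)}&\text{if }n\ge4.
\end{cases}
\]

We close with the related work on diffusion equations. If $u_t\Delta u=-1$, then $v=\Delta u$ solves $v_t=\operatorname{div}(v^{m-1}\nabla v)$ with $m=-1$, and the cone corresponds to the singular Barenblatt solution. Self-similar solutions of fast diffusion are studied in \cite{Ki,Va}. For $0<m<(n-4)/(n-2)$, Fila, V\'azquez and Winkler \cite{FVW} found a continuum of extinction rates, in the form of two-sided bounds, for data below the singular solution. Our slow tails, and the threshold that limits them, are analogous to theirs. Viewing the linearization as a heat flow on a cigar, with heat kernel decay in place of a spectral gap, is a technique of Bonforte, Grillo and V\'azquez \cite{BGV}. The logarithmic factors correspond to Bramson's corrections for the Fisher--KPP equation \cite{Br}. The idea of deriving them from a Dirichlet heat equation, with barriers in diffusive variables, is taken from \cite{HNRR,NRR}. Those results do not apply directly here: \eqref{imcf} is fully nonlinear and not uniformly parabolic, and the cone is neither round nor self-similar.

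\subsection*{List of notations}
\noindent $N=n-1$; $\Sp=\Sp^{n-1}$; $x=r\theta$ with $\theta\in\Sp$; $s=\log r$. Limits are uniform in $\theta$.

\noindent $\zeta$, $B$: the asymptotic cone and the envelope of the asymptotic hyperplanes, Section \ref{s.prel}.

\noindent $\alpha,\tau,U$: the rescaled variables, \eqref{resc}. \ $\Phi,\Psi,Z$: the profile and related functions, Lemma \ref{l.prof}.

\noindent $k,\nu$: see \eqref{knu}. \ $c,d$: see \eqref{cd}. \ $W$: the weighted distance to $B$, \eqref{W}.

\noindent $C,c_0,\delta$: positive constants that may change from line to line.

\section{Preliminaries: assumptions, rescaling and profiles}\label{s.prel}

\subsection{Assumptions on the data}

\noindent(H1) $u_0$ is convex and $u_0(x)=\zeta_0(x)+f_0(\theta)+o(1)$ as $r\to\infty$. Here $f_0\in C^\infty(\Sp)$, and $\zeta_0$ is one-homogeneous and smooth for $x\ne0$, with $D^2\zeta_0(\theta)>0$ on $\theta^\perp$.

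\smallskip
For every $x$, the function $\rho\mapsto u_0(x+\rho\theta)-\rho\zeta_0(\theta)$ is convex and tends to $D\zeta_0(\theta)\cdot x+f_0(\theta)$ as $\rho\to\infty$. It is therefore nonincreasing, and
\begin{equation}\label{env}
u_0(x)\ge B_0(x):=\max_{\theta\in\Sp}\{D\zeta_0(\theta)\cdot x+f_0(\theta)\}.
\end{equation}
The graph of $B_0$ is the envelope of the asymptotic hyperplanes of $M_0$. We call $B_0$ \emph{conical} if $f_0=h_0-D\zeta_0\cdot x_0$ for some $h_0,x_0$, so that $B_0=\zeta_0(\cdot-x_0)+h_0$.

\smallskip
\noindent(H2) $u_0-B_0=(a_0(\theta)+o(1))\,r^{-\gamma_0}$ as $r\to\infty$, with $\gamma_0>0$ and $a_0\in C(\Sp)$. If $\gamma_0\le\gamma_*:=\sqrt{2N}-1$, we require $a_0\not\equiv0$.

\smallskip
These conditions are geometric, since $u_0-B_0$ is the distance between the two graphs times a factor tending to $(1+|D\zeta_0(\theta)|^2)^{1/2}$. They persist, with the same $\gamma_0$, when another direction interior to the cone is taken as vertical.

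We shall see that for $n\ge3$ a non-conical envelope immediately creates a tail of order $r^{-1}$. So we put $\gamma=\min\{\gamma_0,1\}$ if $n\ge3$ and $B_0$ is not conical, and $\gamma=\gamma_0$ otherwise. Then we define
\begin{equation}\label{knu}
k=1+\min\{\gamma,\gamma_*\},\qquad
\nu=\begin{cases}0&\text{if }\gamma<\gamma_*,\\ 1/2&\text{if }\gamma=\gamma_*,\\ 3/2&\text{if }\gamma>\gamma_*.\end{cases}
\end{equation}

Let $\Gamma_0\subset\Sp^n$ be the link of the graph of $\zeta_0$, and let $T=\log(|\Sp|/|\Gamma_0|)$. By a \emph{solution} we mean a function $u\in C(\RR^n\times[0,T))$, convex in $x$, which for $t>0$ is smooth, has $H>0$ and satisfies \eqref{imcf}. A solution exists if $u_0\in C^{1,1}_{\rm loc}$, and $T$ is its maximal time \cite{CD}. Our results hold for every solution.

Comparison will be used in its elementary form. If $w$ is smooth, has positive mean curvature and $Q[w]>0$ (resp.\ $Q[w]<0$), then $w$ cannot touch $u$ from above (resp.\ below) for the first time at an interior point.

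\subsection{The cone and the rescaled equation}

A cone moves by IMCF exactly when its link moves by IMCF in $\Sp^n$. The next statement is due to Gerhardt \cite[Theorem 1.1]{Ge} for $n\ge3$. For $n=2$ the polar curves of the links move by curve shortening flow, and the statement is their convergence to a round point; see \cite{Ga,BLZ}.

\begin{thm}\label{t.cone}
There is a one-homogeneous solution $\zeta(x,t)$ of \eqref{imcf} for $x\neq0$, $0\le t<T$, with data $\zeta_0$. It is smooth, with $D^2\zeta>0$ on $\theta^\perp$. Its graph tends to a hyperplane as $t\to T$. If this hyperplane is taken as $\{x_{n+1}=0\}$, then $\zeta(\cdot,t)/\sqrt{2(T-t)/N}\to1$ in $C^\infty(\Sp)$.
\end{thm}

Accordingly we set
\begin{equation}\label{resc}
\alpha=\sqrt{2(T-t)/N},\qquad \tau=-\frac{\log(T-t)}{2N},\qquad U=\frac u\alpha .
\end{equation}
Then $\alpha=\sqrt{2/N}\,e^{-N\tau}$, and \eqref{imcf} becomes
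\begin{equation}\label{eqU}
\cQ[U]:=N^2\alpha\,Q[\alpha U]=U_\tau-NU+N^2F(\alpha DU,D^2U)=0 .
\end{equation}
This equation is invariant under the dilations $U\mapsto\lambda U(\cdot/\lambda,\tau)$. Its limit as $\tau\to\infty$ is
\begin{equation}\label{lim}
U_\tau=NU-N^2/\Delta U .
\end{equation}
The cone $U=r$ is a steady state of \eqref{lim}. Writing $U=r(1+z)$, we find the linearization
\begin{equation}\label{lin}
z_\tau=z_{ss}+nz_s+\Delta_\theta z+2Nz .
\end{equation}
Derivatives will be controlled by the next lemma, proved in Appendix A2.

\begin{lem}\label{l.reg}
Let $\tau_j\to\infty$, and let $U_j$ be smooth solutions of \eqref{eqU} with positive mean curvature. Suppose that $U_j(x,\tau_j+\tau)$ converges, locally uniformly in an open set, to a smooth solution $U_\infty$ of \eqref{lim} with $\Delta U_\infty>0$. Then the convergence holds in $C^\infty_{\rm loc}$.
\end{lem}

\subsection{Self-similar profiles}

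For $1<k\le k_*:=\sqrt{2N}$ put
\begin{equation}\label{cd}
c=k+\frac{2N}k-n,\qquad d=\frac{2N}k-k\ge0 .
\end{equation}
Then $e^{-k(s-c\tau)}$ solves \eqref{lin}. The speed $c$ decreases with $k$. It satisfies $c<N$, and $c>0$ if $k\le2$. Also, $d=0$ only for $k=k_*$. The function $e^{c\tau}\Phi(e^{-c\tau}x)$ solves \eqref{lim} if and only if
\begin{equation}\label{prof}
\Delta\Phi=\frac{N^2}{(N-c)\Phi+c\,y\cdot D\Phi}.
\end{equation}
Let $Z_0(\xi)=1$ if $k<k_*$, and $Z_0(\xi)=\xi$ if $k=k_*$.

\begin{lem}\label{l.prof}
Up to dilations, \eqref{prof} has a unique smooth radial solution with $\Phi(0)>0$. It is defined on $\RR^n$ and satisfies
\[
\Phi>|y|,\qquad 0\le\Phi'<1,\qquad \Delta\Phi>0,\qquad \Psi:=\Phi-y\cdot D\Phi>0,\qquad \lim_{|y|\to\infty}|y|\Delta\Phi=N .
\]
Write $\Phi=|y|(1+e^{-k\xi}Z(\xi))$ with $\xi=\log|y|$. The dilation can be chosen so that $Z/Z_0\to1$ as $\xi\to\infty$.
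\end{lem}

The proof is in Appendix A1. We fix this normalization and set $\Phi^\mu=\mu\Phi(\cdot/\mu)$. This is increasing in $\mu$ because $\Psi>0$.

\smallskip
\noindent{\bf Remark.} The principal part of the linearization of \eqref{lim} at $\Phi$ is that of the Laplacian of the metric $N^{-2}(\Delta\Phi)^2dy^2$, a cigar with end $d\xi^2+d\theta^2$. For $k=2$, $\Delta\Phi$ is a Barenblatt profile $N(D+|y|^2)^{-1/2}$, and this is the metric of \cite{BGV}.

\section{Statement of the main results}\label{s.main}

\begin{thm}[Convergence to the profile]\label{main}
Let $n\ge2$ and let $u$ be a solution whose data satisfy {\rm(H1)--(H2)}. Let $k,\nu,c$ be given by \eqref{knu} and \eqref{cd}, and set
\[
R=e^{c\tau}\tau^{-\nu/k}.
\]
After a rigid motion of $\RR^{n+1}$, $M_t$ is an entire graph for $t$ close to $T$, and there is $\mu>0$ such that, as $t\to T$,
\begin{equation}\label{conv}
\frac{u(Ry,t)}{\alpha R}\longrightarrow\Phi^\mu(y)\qquad\text{in }C^\infty_{\rm loc}(\RR^n).
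\end{equation}
Moreover, the height and the mean curvature converge uniformly in relative error:
\begin{equation}\label{rel}
\sup_{y\in\RR^n}\left|\frac{u(Ry,t)}{\alpha R\,\Phi^\mu(y)}-1\right|
+\sup_{y\in\RR^n}\left|\frac{R\,H(Ry,t)}{\alpha\,\Delta\Phi^\mu(y)}-1\right|\longrightarrow0 .
\end{equation}
\end{thm}

\begin{cor}[Exact rates]\label{c.rate}
Under the same assumptions, $M_t$ converges locally uniformly to a hyperplane $M_T$. With $\vartheta=\frac{(k-1)(2N-k)}{2Nk}$, there are $C_1,C_2>0$ such that
\[
\operatorname{dist}(M_t,M_T)\sim C_1\frac{(T-t)^{\vartheta}}{|\log(T-t)|^{\nu/k}},\qquad
\sup_{M_t}H\sim C_2(T-t)^{1-\vartheta}|\log(T-t)|^{\nu/k}.
\]
For $k=k_*$ the exponent is $\vartheta_*=(1-1/k_*)^2$. If $\zeta_0=\alpha_0|x|$, then in the original coordinates $M_T=\{x_{n+1}=|\Sp|^{-1}\int_\Sp f_0\}$.
\end{cor}

\begin{cor}[Critical dimension]\label{c.dim}
Suppose in addition that $\gamma>\gamma_*$, as happens when $u_0=\zeta_0$ outside a compact set. Then $M_t\to M_T$ locally smoothly if and only if $n\le6$.
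\end{cor}

No solution asymptotic to the cone can flatten faster, whatever its tail.

\begin{cor}[Universal bound]\label{c.univ}
Assume only {\rm(H1)}, with $f_0=0$, and let $P$ be the limit hyperplane of the cone. Then $\operatorname{dist}(M_t,P)\ge c_0(T-t)^{\vartheta_*}|\log(T-t)|^{-3/(2k_*)}$ for $t$ close to $T$.
\end{cor}

\section{Behaviour at spatial infinity}\label{s.inf}

If $B_0$ is conical, we translate so that $f_0=0$. If $\gamma<\gamma_0$, we replace $a_0$ by $0$. In all cases we then have $u_0-B_0=(a_0+o(1))r^{-\gamma}$, and $a_0\ge0$ by \eqref{env}.

In this section $t\in[0,t_1]$ with $t_1<T$, and constants may depend on $t_1$. Let $\LL$ be the linearization of $Q$ at $\zeta$. By homogeneity,
\[
\LL\big(r^jg(\theta,t)\big)=r^j(g_t-L_jg),
\]
where $L_j$ is a uniformly elliptic operator on $\Sp$ with smooth coefficients, and $L_01=0$. Write $|v|_2=|v|+r|Dv|+r^2|D^2v|$. If $|v|_2/r$ and $|w|_2/r$ are small, then $\zeta+w+v$ has positive mean curvature, and Taylor's formula gives
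\begin{equation}\label{taylor}
\big|Q[\zeta+w+v]-Q[\zeta+w]-\LL v\big|\le C\,r^{-1}(|w|_2+|v|_2)\,|v|_2 .
\end{equation}

\subsection{The envelope}

Let $f$ solve $f_t=L_0f$ with data $f_0$. Define $B(\cdot,t)$ from $\zeta(\cdot,t)$ and $f(\cdot,t)$ as in \eqref{env}.

\begin{lem}\label{l.env}
For large $r$, $B/r$ is a function of $(\theta,1/r,t)$ that is smooth up to $1/r=0$, and
\[
B=\zeta+f+O(r^{-1}),\qquad Q[B]=-\Sigma(\theta,t)\,r^{-1}+O(r^{-2}),\qquad \Sigma\ge0 .
\]
If $n=2$ or $f_0=0$, then $Q[B]=0$. If $n\ge3$ and $B_0$ is not conical, then $\Sigma(\cdot,0)\not\equiv0$.
\end{lem}

\begin{proof}
We have $B/r=\max_{\omega\in\Sp}\{D\zeta(\omega)\cdot\theta+f(\omega)/r\}$. For $1/r=0$ the maximum is attained only at $\omega=\theta$, and it is nondegenerate. The implicit function theorem gives the smoothness and the expansion of $B$. Since $Q[\zeta]=0$ and $\LL f=0$, the smooth function $Q[B]/r$ is $O(r^{-2})$. This defines $\Sigma$.

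Fix $\theta$ and $t$. Let $A=D^2\zeta(\theta)$ on $\theta^\perp$ and $Y=-A^{-1}\nabla f(\theta)\in\theta^\perp$. The distant points at which the maximizer is $\theta$ form the ray $x=\rho\theta+Y$. On it, $DB=D\zeta(\theta)$ and $B_t=\rho\zeta_t(\theta)+{\rm const}$. Differentiating the first identity, we get $D^2B\,\theta=0$ and
\[
D^2B=A(\rho+E)^{-1}\quad\text{on }\theta^\perp,
\]
where $E$ is the tangential part of the differential of $Y$. As $D^2B$ is symmetric, so is $A^{1/2}EA^{-1/2}$. Let $e_1,\dots,e_N$ be its eigenvalues. Then
\[
\frac1{F(DB,D^2B)}=\sum_{i=1}^N\frac{g_i}{\rho+e_i},
\]
with $g_i>0$ independent of $\rho$ and $\sum g_i=1/|\zeta_t(\theta)|$. Let AM and HM be the arithmetic and harmonic means of the numbers $\rho+e_i$, with weights proportional to $g_i$. On the ray,
\[
Q[B]={\rm const}-|\zeta_t(\theta)|\,({\rm AM}-{\rm HM}).
\]
Letting $\rho\to\infty$ shows that the constant is zero and that $\Sigma/|\zeta_t|$ is the weighted variance of the $e_i$. Hence $\Sigma\ge0$, and $Q[B]=0$ if $N=1$. If $f_0=0$, then $B=\zeta$.

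Finally, let $N\ge2$ and $\Sigma(\cdot,0)\equiv0$. Then $E=e(\theta)I$ at $t=0$, so $x_0:=Y-e\theta$ satisfies $dx_0=\theta\,\omega$ for a one-form $\omega$. The tangential part of $d(dx_0)=0$ reads $d\theta\wedge\omega=0$, which forces $\omega=0$ since $N\ge2$. Thus $x_0$ is constant and $\nabla f_0=-\nabla(D\zeta_0\cdot x_0)$. So $B_0$ is conical.
\end{proof}

\subsection{Propagation of the tail}

\begin{lem}\label{l.bdd}
Under {\rm(H1)}, we have $K_-\le u-\zeta\le K_+$, where $K_-$ and $K_+$ are the infimum and the supremum of $u_0-\zeta_0$.
\end{lem}

\begin{proof}
By continuity, it is enough to extend the bounds from a time $t_*<t_1$ to a short interval $[t_*,t_*+\eta]$. Let $v=\ve_1e^{\Lambda(t-t_*)}r^2/\rho$. Take $\Lambda$ large, then $\ve_1$ small, and $\eta\le1/\Lambda$. By \eqref{taylor}, $\pm Q[\zeta\pm v]>0$ for $0<r\le\rho$, whatever $\rho$ is.

For $\eta$ small and $r_1$ large, we also have $|u-\zeta|\le\ve_1r/2$ for $r\ge r_1$ on this interval. The upper bound follows from $u_t<0$. For the lower bound, note that $(u(r\theta,t)-u(0,t))/r$ is nondecreasing in $r$. At $r=r_1$ it is close to $\zeta(\theta,t)$ by continuity in $t$.

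For $\rho$ large, compare $u$ with $\zeta+K_\pm\pm(\ve+v)$ on $\{r\le\rho\}$. The order is strict on the parabolic boundary. The upper barrier cannot touch at $x=0$, since $u(0,t)\le K_+$. Neither can the lower one, since $u$ is differentiable there and $\zeta(x)+\zeta(-x)>0$ for $x\ne0$. So the order persists. Now let $\rho\to\infty$ and $\ve\to0$.
\end{proof}

In particular, $u-\zeta$ is convex and bounded, hence nonincreasing, along each ray from the origin.

Put $\widetilde\Sigma=\Sigma$ if $\gamma=1$ and $\widetilde\Sigma=0$ otherwise. If $\gamma>1$, then $n=2$ or $f_0=0$. So Lemma \ref{l.env} gives $r^\gamma Q[B]\to-\widetilde\Sigma$ in all cases.

\begin{prop}\label{p.tail}
Let $a$ solve $a_t=L_{-\gamma}a+\widetilde\Sigma$ with data $a_0$. Then $u\ge B$, and $r^\gamma(u-B)\to a$ as $r\to\infty$, uniformly on $[0,t_1]$. If $\gamma\le\gamma_*$, then $a>0$ for $t>0$.
\end{prop}

\begin{proof}
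Let $g^\pm$ solve $g_t=L_{-\gamma}g+\widetilde\Sigma\pm\ve$, with smooth data such that $\ve<\pm(g^\pm-a_0)<2\ve$. For $r\ge\rho$ and $0<\ve'<1$ set
\[
v^\pm=g^\pm r^{-\gamma}\pm e^{\Lambda t}\big(K(\rho/r)^{\gamma+1}+\ve'r^{1/2}\big),\qquad K=1+\sup|u-B| .
\]
For $\Lambda$ and $\rho$ large,
\[
\pm(Q[B]+\LL v^\pm)\ge\tfrac\ve2r^{-\gamma}+K(\rho/r)^{\gamma+1}+\ve'r^{1/2}.
\]
The error in \eqref{taylor}, with $w=B-\zeta$, is at most $C_\ve\rho^{-1/2}$ times the right-hand side. So $\pm Q[B+v^\pm]>0$ for some $\rho=\rho(\ve)$ independent of $\ve'$. Enlarging $\rho$, we have $v^-<u-B<v^+$ at $t=0$, at $r=\rho$ and near $r=\infty$, hence everywhere. Letting $\ve'\to0$, then $r\to\infty$, then $\ve\to0$, we get the limit.

In particular $u=\zeta+f+o(1)$, so $u\ge B$ as in \eqref{env}. If $\gamma\le\gamma_*$, one of the nonnegative functions $a_0$ and $\widetilde\Sigma(\cdot,0)$ is not identically zero. The strong maximum principle gives $a>0$.
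\end{proof}

\section{Analysis on the cylindrical end}\label{s.end}

We restart the flow at a time close to $T$ and rotate as in Theorem \ref{t.cone}. The new vertical direction is then interior to the cone. Thus Section \ref{s.inf} applies in the new coordinates, with the same $\gamma$, and with $a>0$ if $\gamma\le\gamma_*$. From now on $\tau$ is large and constants do not depend on it.

\subsection{The equation ahead of the front}

\begin{lem}\label{l.late}
{\rm(i)} On $\Sp$, $\zeta/\alpha-1$ and all its derivatives in $(\theta,\tau)$ are $O(e^{-\delta\tau})$.

{\rm(ii)} There is a constant $h$ such that $(f-h)/\alpha$ is bounded with all its derivatives.

{\rm(iii)} If $\gamma\le\gamma_*$, then $b:=e^{-kc\tau}a/\alpha$ converges uniformly to a constant $b_\infty>0$.
\end{lem}

\begin{proof}
(i) The function $q=\zeta/\alpha-1$ tends to $0$ in $C^\infty(\Sp)$ and solves $q_\tau=(\Delta_\theta+2N)q+O(\|q\|_{C^2}^2+\alpha^2)$. By interpolation, $\|q\|^2_{C^2}=o(\|q\|_{L^2})$. The eigenvalues $2N,N,-2,\dots$ of $\Delta_\theta+2N$ avoid $(-1,1)$. Integrate the stable modes forwards from a large time $\tau_\ve$ and the unstable modes backwards from infinity. This gives
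\[
\|q(\tau)\|_{L^2}\le C_\ve e^{-\tau/2}+\ve\int_{\tau_\ve}^\infty e^{-|\tau-\sigma|}\|q(\sigma)\|_{L^2}\,d\sigma .
\]
For small $\ve$, iteration yields $\|q\|_{L^2}\le Ce^{-\tau/2}$. Interpolation and the equation give the rest.

(ii) By (i) and \eqref{lin}, $f_\tau=\Delta_\theta f+\cR f$. Here $\cR$ is a second order operator with $\cR1=0$, whose coefficients are $O(e^{-\delta\tau})$ with all their derivatives. Let $\bar f$ be the mean of $f$. Integration by parts and the Poincar\'e inequality give
\[
\frac d{d\tau}\|f-\bar f\|_{L^2}^2\le-2N(1-Ce^{-\delta\tau})\|f-\bar f\|_{L^2}^2 .
\]
So $\|f-\bar f\|_{L^2}\le Ce^{-N\tau}$. Apply interior estimates to $f-\bar f(\tau)$ on $[\tau,\tau+1]$. They show that all derivatives of $f$ of positive order, including $f_\tau$, are $O(e^{-N\tau})$. This proves (ii).

(iii) Now $k=1+\gamma$, and in the same way $b_\tau=\Delta_\theta b+\cR b+j$, where this $\cR$ may have a term of order zero. The source is $j=N^2\alpha\widetilde\Sigma e^{-kc\tau}\ge0$. It is nonzero only if $k=2$ and $c=1$. By (i), (ii) and the formula for $\Sigma$, it is $O(e^{-\delta\tau})$ with its derivatives. Since $e^{-\delta\tau}$ is integrable, the maximum principle keeps $b$ between two positive constants. Schauder estimates then give $b_\tau=\Delta_\theta b+O(e^{-\delta\tau})$, and the claim follows.
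\end{proof}

We translate vertically so that $h=0$, and define
\begin{equation}\label{W}
\xi=\log(r/R),\qquad U=B/\alpha+re^{-k\xi}\,W(\xi,\theta,\tau).
\end{equation}
Then $W\ge0$. If $\nu\le1/2$, Proposition \ref{p.tail} gives $\tau^{-\nu}W\to b$ as $\xi\to\infty$, for each $\tau$. On the cylinder we write $\Delta_{\rm c}=\partial_\xi^2+\Delta_\theta$, and $\|w\|=|w|+|\nabla w|+|\nabla^2w|$ pointwise.

If $f\equiv0$, then $B=\zeta$. Otherwise $k\le2$, so $c>0$ and $R\ge e^{\delta\tau}$. In that case the first step of Lemma \ref{l.env}, applied to $\zeta/\alpha$ and $f/\alpha$, is uniform in $\tau$. It gives $(B-\zeta)/\alpha=O(1)$ and $\cQ[B/\alpha]=O(1/r)$. In both cases, for $\xi\ge0$, the functions
\[
\frac B{\alpha r}-1\qquad\text{and}\qquad J:=-e^{k\xi}r^{-1}\cQ[B/\alpha]
\]
are $O(e^{-\delta\tau})$ with all their derivatives. Moreover $J=0$ if $\nu=3/2$, since then $n=2$ or $f\equiv0$.

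By \eqref{lin} and Taylor's formula, whenever $e^{-k\xi}\|w\|$ is small we have
\begin{equation}\label{exp}
e^{k\xi}r^{-1}\cQ\big[B/\alpha+re^{-k\xi}w\big]=\cP w-J+O\big((e^{-\delta\tau}+e^{-k\xi}\|w\|)\,\|w\|\big),
\end{equation}
where
\[
\cP w=w_\tau-\Delta_{\rm c}w-d\,w_\xi+\frac\nu\tau\Big(\frac{w_\xi}k-w\Big).
\]
Note that $d>0$ if $\nu=0$, and $d=0$ if $\nu>0$.

Near the tip we use profiles with a slightly different speed. Fix a ball. For $c'$ close to $c$, let $\Phi_{c'}$ be the radial solution of \eqref{prof} with $c'$ in place of $c$ and $\Phi_{c'}(0)=\Phi(0)$. It exists on the ball and is $C^2$ close to $\Phi$ there. In particular $\Psi_{c'}:=\Phi_{c'}-y\cdot D\Phi_{c'}>0$. For any scale $\varrho(\tau)$ and $x/\varrho$ in the ball,
\begin{equation}\label{inner}
\cQ\big[\varrho\,\Phi_{c'}(x/\varrho)\big]=\varrho\,\big[(\varrho'/\varrho-c')\Psi_{c'}+O(\alpha^2)\big].
\end{equation}

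\subsection{An upper bound}

Define
\[
\oW=\begin{cases}1&\text{if }\nu=0,\\ \min\{\xi,\sqrt\tau\}&\text{if }\nu=1/2,\\ \xi\,(1+\xi/\sqrt\tau)^{-4}&\text{if }\nu=3/2 .\end{cases}
\]
Theorem \ref{main} is invariant under the dilations $u\mapsto\Lambda^{-1}u(\Lambda x,t)$. These replace $f$ by $f/\Lambda$, so \eqref{exp} and the bounds on $B$ and $J$ hold uniformly in $\Lambda\ge1$.

\begin{prop}\label{p.up}
After such a dilation, $W\le C\oW$ for all large $\xi$ and $\tau$.
\end{prop}

\begin{proof}
We choose in turn $L$ large, $c'<c$ close to $c$, $\tau_0$ large, and $\Lambda$ large.

\smallskip\noindent$\bullet$ \textsc{Outer barrier.} We construct $W^+(\xi,\tau)\le C\oW$ such that $U^{\rm out}=B/\alpha+re^{-k\xi}W^+$ satisfies $\cQ[U^{\rm out}]>0$ for $\xi\ge L$ and $\tau\ge\tau_0$.

If $\nu=0$, let $\lambda=\min\{1,d/2\}$ and $W^+=\frac12(1-1/\tau)+e^{-\lambda(\xi-L)}$. Then
\[
\cP W^+=\tfrac12\tau^{-2}+\lambda(d-\lambda)e^{-\lambda(\xi-L)}.
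\]
This dominates the other terms of \eqref{exp}, which are $O(e^{-\delta\tau}+e^{-k\xi})$.

If $\nu>0$, let $\eta=(\xi+2L)/\sqrt\tau$. For a function $g(\eta,\tau)$,
\[
\sqrt\tau\,\cP(\sqrt\tau\,g)=\tau g_\tau+\cM g+\frac\nu{k\sqrt\tau}\,g',\qquad
\cM g=-g''-\frac\eta2g'-\Big(\nu-\frac12\Big)g .
\]
Put $g_0=\eta e^{-\eta^2/4}$ if $\nu=3/2$, and $g_0=\int_0^\eta e^{-\sigma^2/4}d\sigma$ if $\nu=1/2$. Then $\cM g_0=0$. Put also $g_1=\eta(1+\eta)^{-4}$. The function $(\cM-\frac14)g_1$ equals $8$ at $\eta=0$ and is asymptotic to $(\frac74-\nu)\eta^{-3}$ at infinity. Hence, for a large $K$,
\[
\tfrac K4g_0+(\cM-\tfrac14)g_1\ge c_0\,\omega,\qquad \omega:=g_0+(1+\eta)^{-3}.
\]
We take
\[
g=(1-K\tau^{-1/4})g_0+\tau^{-1/4}g_1,\qquad W^+=\tfrac12\sqrt\tau\,g-e^{-\xi/2}.
\]
We have $|g|+|g'|+|g''|\le C\omega$. So, for $\xi\ge L$ and $\tau$ large, with constants independent of $L$,
\[
\cP W^+\ge c_0\tau^{-3/4}\omega+\tfrac14e^{-\xi/2},\qquad
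\|W^+\|\le C\min\{\xi,\ \sqrt\tau\,\omega+e^{-\xi/2}\}.
\]
The error in \eqref{exp} is at most $Ce^{-\delta\tau}(\sqrt\tau\,\omega+e^{-\xi/2})+C\xi^2e^{-k\xi}$, and it is absorbed. So is $J$, because $J=0$ if $\nu=3/2$ and $\omega\ge c_0$ if $\nu=1/2$.

For $L$ large we also have $W^+\ge c_0$ if $\nu\le1/2$, and $W^+\ge c_0\xi^{-3}$ if $\nu=3/2$.

\smallskip\noindent$\bullet$ \textsc{Gluing.} As $\tau\to\infty$ with $\xi$ fixed, $W^+$ tends to $\frac12+e^{-\lambda(\xi-L)}$ if $\nu=0$, and to $\frac\xi2+L-e^{-\xi/2}$ if $\nu>0$. For $L$ large, this limit is greater than $Z$ at $\xi=L$ and smaller than $Z$ at $\xi=4L$.

Let $U^{\rm in}=R\,\Phi_{c'}(x/R)$ for $\xi\le4L$. Since $R'/R\to c>c'$, \eqref{inner} gives $\cQ[U^{\rm in}]>0$ for $\tau\ge\tau_0$. For these times we also have $U^{\rm in}>\zeta/\alpha$, and
\[
U^{\rm in}<U^{\rm out}\ \text{ at }\xi=L,\qquad U^{\rm in}>U^{\rm out}\ \text{ at }\xi=4L .
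\]
Define $U^+$ as $U^{\rm in}$ for $\xi\le L$, as $U^{\rm out}$ for $\xi\ge4L$, and as their minimum in between. A first contact of $U$ with $U^+$ from below is then impossible.

\smallskip\noindent$\bullet$ \textsc{Comparison.} By Section \ref{s.inf}, at time $\tau_0$ the dilated solution satisfies $U\le\zeta/\alpha+C(\tau_0)/\Lambda$, and
\[
W\le C(\tau_0)\,\Lambda^{-1-\gamma}e^{-(1+\gamma-k)\xi}\qquad\text{for }\xi\ge L .
\]
Here $1+\gamma\ge k$, strictly if $\nu=3/2$. So $U<U^+$ at $\tau_0$ when $\Lambda$ is large. On bounded $\tau$-intervals, $u-\alpha U^+\to0$ as $r\to\infty$. Comparing $u$ with $\alpha U^++\ve$ and letting $\ve\to0$, we obtain $U\le U^+$ for $\tau\ge\tau_0$.
\end{proof}

It follows that $U/r\to1$ as $\xi,\tau\to\infty$. Lemma \ref{l.reg}, applied to dilations of $U$ with $U_\infty=|x|$, improves this to
\begin{equation}\label{far}
U/r-1\to0\quad\text{with all its derivatives, as }\xi,\tau\to\infty .
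\end{equation}
For $\xi\ge L_1$ and $\tau\ge\tau_1$, both large, we may therefore read \eqref{exp} with $w=W$ as a linear equation for $W$ with source $J$. It is uniformly parabolic and its coefficients are bounded in $C^1$. Interior Schauder estimates give $\|W\|\le C\oW$. Since $k>1$, we conclude that
\begin{equation}\label{PW}
|\cP W|\le C\big(e^{-\delta\tau}\,\oW+e^{-\xi}\big)\qquad\text{for }\xi\ge L_1,\ \tau\ge\tau_1 .
\end{equation}
If $\nu=3/2$, then $J=0$, and Schauder estimates together with the Harnack inequality give
\begin{equation}\label{harn}
\|W\|(\xi,\theta,\tau)\le C\,W(\xi',\theta,\tau+1)\qquad\text{for }|\xi'-\xi|\le1 .
\end{equation}

\subsection{Long-time behaviour on the end}

\begin{prop}\label{p.lim}
There is a constant $\ell>0$ such that
\[
\lim_{\xi\to\infty}\ \limsup_{\tau\to\infty}\ \sup_{\theta}\left|\frac{W(\xi,\theta,\tau)}{Z_0(\xi)}-\ell\right|=0 .
\]
\end{prop}

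\begin{proof}
$\bullet$ \textsc{The case $\nu=0$.} Take $\ell=b_\infty$, $\lambda=\min\{1,d/2\}$ and $\kappa=\lambda(d-\lambda)$. Given $\ve$, choose $\tau_2\ge\tau_1$ with $|b(\cdot,\tau_2)-\ell|\le\ve$ and $e^{-\delta\tau_2}\le\ve$. We use \eqref{PW} and the maximum principle for bounded functions on $\{\xi\ge L_1,\ \tau\ge\tau_2\}$. They give
\[
|W-\ell|\le2\ve+C(e^{-\delta\tau_2}-e^{-\delta\tau})+Ce^{-\lambda\xi}+C_\ve e^{-\lambda\xi-\kappa\tau},
\]
with $C$ independent of $\ve$. Hence $\limsup_{\tau\to\infty}|W-\ell|\le Ce^{-\lambda\xi}$.

\smallskip\noindent$\bullet$ \textsc{Heat kernel representation for $\nu>0$.} Let $\chi(\xi)$ be a smooth cutoff, equal to $0$ for $\xi\le L_1$ and to $1$ for $\xi\ge L_1+1$. By \eqref{PW}, $V=\tau^{-\nu}\chi W$ satisfies, on $(0,\infty)\times\Sp$,
\[
V_\tau-\Delta_{\rm c}V=-\frac\nu{k\tau}V_\xi+\cE,\qquad |\cE|\le C\tau^{-\nu}\big(e^{-\xi}+e^{-\delta\tau}\,\oW\big).
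\]
The Dirichlet heat kernel $\cK$ of this half cylinder is a product. One factor is the heat kernel of $\Sp$, which has mass one and tends uniformly to $1/|\Sp|$. The other is
\[
G(\xi,\eta,t)=(4\pi t)^{-1/2}\big(e^{-(\xi-\eta)^2/4t}-e^{-(\xi+\eta)^2/4t}\big).
\]
The explicit formula gives
\begin{gather}
G\le C\xi\eta\,t^{-3/2},\qquad |G_\eta|\le C\xi\,t^{-3/2},\qquad \lim_{t\to\infty}t^{3/2}(G,G_\eta)=\frac{\xi\,(\eta,1)}{2\sqrt\pi},\label{G1}\\
\int_0^\infty G\,dt\le\eta,\qquad \int_0^\infty G\,\eta\,d\eta=\xi,\qquad \int_0^\infty|G_\eta|\,\eta\,d\eta\le\frac{C\xi}{\sqrt t},\label{G2}\\
\int_0^\infty|G_\eta|\,d\eta\le\frac{C\xi}t,\qquad \sqrt t\int_0^\infty G\,d\eta\ \nearrow\ \frac\xi{\sqrt\pi}\quad\text{as }t\to\infty.\label{G3}
\end{gather}
Fix $\tau_2\ge\tau_1$ and $\xi\ge L_1+1$. Duhamel's formula and an integration by parts give
\begin{equation}\label{duh}
V(\xi,\theta,\tau)=\int\cK(\tau-\tau_2)V(\tau_2)+\int_{\tau_2}^\tau\!\!\int\Big[\cK(\tau-\sigma)\,\cE(\sigma)+\frac\nu{k\sigma}\,\cK_\eta(\tau-\sigma)V(\sigma)\Big]d\sigma ,
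\end{equation}
where unmarked integrals are over the half cylinder. By \eqref{G2} and $\oW\le\eta$, the times $\sigma\in[\tau/2,\tau]$ contribute at most
\begin{equation}\label{latetimes}
C\tau^{-\nu}\big(1+\xi\tau e^{-\delta\tau/2}+\xi\tau^{-1/2}\big),
\end{equation}
with $C$ independent of $\xi$ and $\tau_2$. Call $V_1$ the rest of the right-hand side of \eqref{duh}. We now compute $\tau^\nu V_1$ for large $\tau$. Together with \eqref{latetimes}, the result will give $\limsup_{\tau\to\infty}|W-\ell\xi|\le C$, which is enough.

\smallskip\noindent$\bullet$ \textsc{The case $\nu=1/2$.} Here $V$ is bounded, and $V(\eta,\cdot,\tau_2)\to b(\cdot,\tau_2)$ as $\eta\to\infty$. By \eqref{G1} and \eqref{G3}, the first term of \eqref{duh} is $(\pi\tau)^{-1/2}\xi\,(\bar b(\tau_2)+o(1))$, where $\bar b$ is the mean of $b$. The times $\sigma\in[\tau_2,\tau/2]$ contribute at most
\[
C\xi\big(\tau^{-1}+\tau^{-1/2}e^{-\delta\tau_2}+\tau^{-1}\log\tau\big).
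\]
Letting $\tau\to\infty$ and then $\tau_2\to\infty$, we get the claim with $\ell=b_\infty/\sqrt\pi$.

\smallskip\noindent$\bullet$ \textsc{The case $\nu=3/2$.} Now $\int\eta V(\tau_2)<\infty$ and $\int(\eta|\cE|+V/\sigma)\le C\sigma^{-3/2}$. Therefore
\[
I_\infty:=\lim_{\tau\to\infty}\int\eta V(\tau)=\int\eta V(\tau_2)+\int_{\tau_2}^\infty\!\!\int\Big[\eta\,\cE+\frac\nu{k\sigma}V\Big]d\sigma
\]
exists and is nonnegative. By \eqref{G1} and dominated convergence, $\tau^{3/2}V_1\to\ell\xi$ with $\ell=I_\infty/(2\sqrt\pi\,|\Sp|)$.

It remains to prove that $I_\infty>0$. We use the variable $\xi_0=s-c\tau=\xi-\frac\nu k\log\tau$, and regard $V$ as a function $V_0(\xi_0,\theta,\tau)$. For $\xi_0\ge0$ and $\tau$ large, we have $\chi=1$ and $e^{-k\xi}\|W\|\le C\tau^{-3/2}\log\tau$. So \eqref{exp} and \eqref{harn} give
\[
|\partial_\tau V_0-\Delta_{\rm c}V_0|\le C\tau^{-5/4}\,V_0(\xi_0,\theta,\tau+1).
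\]
Let $I(\tau)=\int_{\{\xi_0>0\}}\xi_0V_0$. It differs from $\int\eta V(\tau)$ by $O(\tau^{-1/2}\log\tau)$, so $I\to I_\infty$. In $I'$, the boundary term at $\xi_0=0$ is nonnegative. Hence
\[
I'(\tau)\ge-C\tau^{-5/4}I(\tau+1).
\]
Suppose $I_\infty=0$. Integrating to infinity, we get $\sup_{[\tau,\infty)}I\le C\tau^{-1/4}\sup_{[\tau,\infty)}I$, so $I=0$ for large $\tau$. Then $u(\cdot,t)=B(\cdot,t)$, and hence $\det D^2u=0$, on an open set. Smooth solutions of a parabolic equation with analytic nonlinearity are analytic in $x$ \cite{Fr}. Thus $\det D^2u\equiv0$, and $Du(\RR^n,t)$ has measure zero. But $u\ge c_0|x|-C$ at that time, so this set contains a ball. This is a contradiction.
\end{proof}

\section{Proofs of the main results}\label{s.proofs}

\noindent{\bf Proof of Theorem \ref{main}.} Let $\mu=\ell^{1/k}$, $\widetilde U(y,\tau)=U(Ry,\tau)/R$ and $0<\ve<\mu$. On the sphere $|y|=e^L$, as $\tau\to\infty$,
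\[
\widetilde U=e^L\big(1+e^{-kL}W+o(1)\big),\qquad \Phi^\lambda=e^L\big(1+e^{-kL}\lambda^kZ(L-\log\lambda)\big).
\]
By Proposition \ref{p.lim}, for every large $L$ there is $c_0>0$ such that
\begin{equation}\label{bdry}
\Phi^{\mu-\ve}+c_0\le\widetilde U\le\Phi^{\mu+\ve}-c_0\qquad\text{on }|y|=e^L,\text{ for all large }\tau .
\end{equation}
Let $\Omega=\{|y|\le e^L\}$. By convexity, $\widetilde U\le C$ in $\Omega$. Since $u-\zeta$ is nonincreasing along rays, we also have $\widetilde U\ge|y|+c_0/2$ in $\Omega$ for large $\tau$. On the other hand, $\lambda\Phi(0)\le\Phi^\lambda\le|y|+\lambda\Phi(0)$. So there are $\lambda_-<\mu-\ve$ and $\lambda_+>\mu+\ve$ such that
\begin{equation}\label{init}
\Phi^{\lambda_-}+c_0/4\le\widetilde U\le\Phi^{\lambda_+}-1\qquad\text{in }\Omega,\text{ for all large }\tau .
\end{equation}

Take $c'<c$ close to $c$. Starting at a large time, let $\lambda(\tau)$ decrease smoothly from $\lambda_+$ to $\mu+\ve$, with $|\lambda'/\lambda|\le(c-c')/2$, and then remain constant. By \eqref{inner}, $\lambda R\,\Phi_{c'}(x/(\lambda R))$ is a strict supersolution for $x/R\in\Omega$. By \eqref{bdry} and \eqref{init}, it lies above $U$ on the parabolic boundary. Hence $\widetilde U\le(\mu+\ve)\Phi_{c'}(\cdot/(\mu+\ve))$ in $\Omega$ for large $\tau$.

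The same argument with $c'>c$, and $\lambda$ increasing from $\lambda_-$ to $\mu-\ve$, gives the corresponding lower bound. Letting $c'\to c$ and then $\ve\to0$, we find that $\widetilde U\to\Phi^\mu$ locally uniformly.

For any $\tau_j\to\infty$, the solutions $U(R(\tau_j)x,\tau_j+\tau)/R(\tau_j)$ therefore tend to $e^{c\tau}\Phi^\mu(e^{-c\tau}x)$ locally uniformly. Lemma \ref{l.reg} gives \eqref{conv}, and with it \eqref{rel} on bounded sets of $y$. For $|y|$ and $\tau$ large, $u/(\alpha r)$ and $rH/(N\alpha)$ are close to $1$ by \eqref{far}. So are $\Phi^\mu/|y|$ and $|y|\Delta\Phi^\mu/N$, by Lemma \ref{l.prof}. This proves \eqref{rel}.\qed

\medskip
\noindent{\bf Proof of Corollary \ref{c.rate}.} By \eqref{rel}, $\min u\sim\alpha R\,\Phi^\mu(0)$ and $\sup H\sim(\alpha/R)\sup\Delta\Phi^\mu$. Since $\vartheta=(N-c)/(2N)$, these are the stated rates. Also $0<u\le C\alpha(R+|x|)\to0$ locally uniformly.

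If $\zeta_0=\alpha_0|x|$, no rotation is needed. By symmetry, $L_0$ is a time-dependent multiple of $\Delta_\theta$, so the mean of $f$ is conserved. It equals the constant $h$ of Lemma \ref{l.late}. A horizontal translation does not change this mean.\qed

\medskip
\noindent{\bf Proof of Corollary \ref{c.dim}.} Here $c=2\sqrt{2(n-1)}-n$. This is positive for $n\le6$ and negative for $n\ge7$. By \eqref{conv},
\[
\sup_{|x|\le R}|D^ju|=\alpha R^{1-j}\Big(\sup_{|y|\le1}|D^j\Phi^\mu|+o(1)\Big).
\]
If $n\le6$, then $R\to\infty$ and all these quantities tend to zero. If $n\ge7$, then $R\to0$ like a power of $T-t$. The profile is analytic and is not a polynomial, so the right-hand side tends to infinity for large $j$.\qed

\medskip
\noindent{\bf Proof of Corollary \ref{c.univ}.} By Lemma \ref{l.bdd}, $u\ge\zeta$. Take $P=\{x_{n+1}=0\}$ and a time $t_0$ close to $T$. Then $u(0,t_0)>0$, because $u$ is smooth. Let $\psi$ be smooth, convex, constant near $0$, and equal to the identity on $[\ve,\infty)$. For small $\ve$ we have $\psi(\zeta(\cdot,t_0))\le u(\cdot,t_0)$.

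Let $\tilde u$ be a solution with data $\psi(\zeta(\cdot,t_0))$ at time $t_0$, given by \cite{CD}. By Proposition \ref{p.tail}, $\tilde u-\zeta\to0$ at infinity, locally uniformly in time. Comparing $u$ with $\tilde u-\ve'(1+t)$ and letting $\ve'\to0$, we get $u\ge\tilde u$. Now apply Corollary \ref{c.rate} to $\tilde u$.\qed

\section*{Appendices}

\subsection*{A1. The profiles. Proof of Lemma \ref{l.prof}}

Write $y$ for $|y|$, and let $\mathcal D=(N-c)\Phi+cy\Phi'$. The radial problem is
\[
\Phi'(y)=N^2y^{-N}\int_0^y\sigma^N\mathcal D(\sigma)^{-1}\,d\sigma .
\]
Given $\Phi(0)>0$, the contraction principle gives a unique local solution, which depends continuously on $c$. It is smooth by elliptic regularity. Changing $\Phi(0)$ amounts to a dilation. We work on the maximal interval where $\mathcal D>0$. There $y^N\Phi'$ is positive and increasing.

Let $z=\Phi/y-1$ and $p=Nz+cz_\xi$, so that $\mathcal D=y(N+p)$. The equation reads
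\[
y\Delta\Phi=N+z_{\xi\xi}+nz_\xi+Nz=\frac{N^2}{N+p}.
\]
For $Z=e^{k\xi}z$ this becomes
\[
Z_{\xi\xi}+d\,Z_\xi=e^{k\xi}\frac{p^2}{N+p}\ge0 .
\]
Since $Z=y^{k-1}(\Phi-y)$ and $k>1$, both $Z$ and $Z_\xi$ are positive near $\xi=-\infty$. By the last inequality they remain positive. Thus $\Phi>y$ and $z_\xi>-kz$.

Suppose that $\Phi'=1$ at a first point. There $\Phi''\ge0$, so $y\Delta\Phi\ge N$. But also $z_\xi=-z$, so $p=(N-c)z>0$ and $y\Delta\Phi<N$. This contradiction shows that $\Phi'<1$, that is, $z_\xi<-z$. It follows that $\Psi>0$ and $\mathcal D=(N-c)\Psi+Ny\Phi'\ge Ny\Phi'$. So the solution is global.

From $-kz<z_\xi<-z$ we get $|p|\le Cz\le Ce^{-\xi}$ for $\xi\ge0$. Hence $y\Delta\Phi\to N$, and $0\le Z_{\xi\xi}+dZ_\xi\le Ce^{-\xi}Z$ for large $\xi$. By Gronwall's lemma, $Z$ is bounded if $d>0$, and $Z_\xi$ is bounded if $d=0$. In each case the bounded function is positive and nondecreasing. So $Z/Z_0$ has a positive finite limit. A dilation by $\mu$ multiplies this limit by $\mu^k$.\qed

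\subsection*{A2. Regularity. Proof of Lemma \ref{l.reg}}

We use Wang's parabolic version \cite[Corollary 1.2]{Wa} of Savin's small perturbation theorem \cite{Sa}.

\smallskip
\emph{Let $\varphi$ be a smooth solution of $w_t=\mathcal F(D^2w,Dw,w,x,t)$ in a parabolic cylinder, with $\mathcal F$ degenerate elliptic. Assume that $\mathcal F$ is $C^2$ and uniformly elliptic in a $\delta$-neighbourhood of the $2$-jets of $\varphi$, and let $0<\beta<1$. There are $\ve_0,C_0>0$ such that every viscosity solution $w$ with $|w-\varphi|\le\ve_0$ satisfies $\|w-\varphi\|_{C^{2,\beta}}\le C_0$ in the cylinder of half the radius. The constants depend only on the cylinder, $\beta$, $\delta$, $\|\varphi\|_{C^{3,\beta}}$, and the ellipticity and $C^2$ bounds of $\mathcal F$ in that neighbourhood.}

\smallskip
Fix a small closed cylinder in the open set. On it, the operators \eqref{eqU}, shifted in time by $\tau_j$, converge smoothly near $U_\infty$ to the operator of \eqref{lim}. The linearization of the latter at $U_\infty$ is uniformly parabolic. By Schauder theory it has a bounded right inverse from $C^{2,\beta}$ to $C^{4,\beta}$. The implicit function theorem gives solutions $\varphi_j$ of the shifted equations with $\varphi_j\to U_\infty$ in $C^{4,\beta}$.

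Replace the denominator of $F$ by its maximum with a small number $\ve_j>0$. The equation becomes globally degenerate elliptic, and it is unchanged for $U_j$ and near $\varphi_j$. The quoted theorem applies with constants independent of $j$, and bounds $U_j$ in $C^{2,\beta}$. Convergence in $C^2$ follows by interpolation. Convergence of all derivatives then follows from Schauder estimates.\qed

\section{Concluding remarks and open problems}

{\bf 7.1.} The cone determines $T$ and the direction of $M_T$, but it has no influence on the exponents or on the profile. These depend only on $n$ and $\gamma$. For $n\ge3$, if the envelope is not conical and $\gamma_0\ge1$, then $k=2$, and the rescaled mean curvature converges to a Barenblatt profile.

\smallskip
\noindent{\bf 7.2.} The following questions are not settled here.

$\bullet$ The class of \cite{DH} contains data with non-smooth $f_0$, and data whose tails oscillate between different powers. Can $R$ be expressed through the tail for all of them, as in \cite{Br}?

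$\bullet$ What happens when the link of the cone is singular or not strictly convex, or when $u_0-\zeta_0$ is unbounded?

$\bullet$ What is the rate of convergence in \eqref{rel}?

\end{document}
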